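\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\gep{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The free energy of a copolymer in a micro-emulsion\\
via last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a directed copolymer with randomly ordered hydrophobic and hydrophilic
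monomers, placed in a random array of large oil and water blocks. Den Hollander and
P\'etr\'elis expressed its quenched free energy through a \emph{slope-based variational
formula}, assuming strict concavity of the free energy near a single interface. We give
a short and self-contained proof of their formula. Each monomer is charged a price $c$.
On the scale of the blocks this turns the model into a directed last-passage problem,
and we show that both sides of the formula equal the price at which the time constant
of that problem changes sign. The proof does not need the concavity assumption, and it
allows any block size $L_n\to\infty$ with $L_n/n\to0$.

\medskip\noindent
\emph{AMS subject classifications.} 60K35, 60K37, 82B44.
\end{abstract}

\setcounter{section}{-1}
\section{Outline}

Section~\ref{s:model} describes the model, states the variational formula and compares
our proof with the original one. Section~\ref{s:ingr} defines the objects in the formula,
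and Section~\ref{s:micro} constructs the microscopic ones. In Section~\ref{s:lpp} we set
up the last-passage problem and reduce the theorem to two propositions. These link the
sign of the time constant to the copolymer and to the variational formula, and are proved
in Sections~\ref{s:poly} and~\ref{s:var}. Appendix~\ref{s:app}, which is not part of the
proof, explains a choice of topology.

Beyond textbook facts we use two outside results, the bounded differences inequality and
Liggett's subadditive ergodic theorem. Both are stated where they are needed. General
accounts of disordered polymers can be found in Giacomin~\cite{G07} and
den Hollander~\cite{dH09}.

\section{Model and slope-based variational formula}\label{s:model}

The model is defined in Section~\ref{ss:model}, the theorem is stated in
Section~\ref{ss:thm}, and earlier work is discussed in Section~\ref{ss:disc}.

\subsection{Model}\label{ss:model}

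Fix $p\in(0,1)$ and $(\alpha,\beta)\in\R^2$ with $\alpha\geq|\beta|$.

\head{Paths and monomers.}
By a \emph{path} we mean a self-avoiding path in $\Z^2$ with unit steps to the right,
up or down. Let $\cW_n$ be the set of $n$-step paths from $(0,1)$. The monomer types
$\omega=(\omega_i)_{i\in\N}$ are i.i.d.\ and uniform on $\{A,B\}$. Put $\xi_i=-\alpha$
if $\omega_i=A$ and $\xi_i=\beta$ if $\omega_i=B$.

A \emph{medium} labels each bond by $A$ (oil) or $B$ (water). Given a medium and a finite
non-empty set $\Gamma$ of $t$-step paths, define
\begin{equation}\label{ZF}
Z(\Gamma)=\sum_{\pi\in\Gamma}\exp\Big(\sum_{i=1}^t\xi_i\,
1\{(\pi_{i-1},\pi_i)\text{ has label }B\}\Big),
\qquad F(\Gamma)=\E_\omega\log Z(\Gamma).
\end{equation}
As in \cite{dHP16}, the exponent is $\alpha$ times the number of $AA$-matches plus
$\beta$ times the number of $BB$-matches, minus the path-independent term
$\alpha\sum_{i\leq t}1\{\omega_i=A\}$.

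\head{Columns.}
A \emph{column} is a sequence $\chi\in\{A,B\}^\Z$. For $k\in\{A,B\}$, its
\emph{$k$-layers} are the connected components of $\bigcup_{i:\chi(i)=k}[i,i+1]$.
Layers are closed intervals, and their endpoints are called \emph{interfaces}. For
$L\in\N$, the medium $(\chi,L)$ gives label $B$ to a bond exactly when the height of its
midpoint, divided by $L$, lies in the interior of a $B$-layer. In particular, bonds
running along an interface have label $A$.

\head{Micro-emulsion and free energy.}
Let $\Omega=(\Omega(j,i))_{j\in\N_0,i\in\Z}$ be i.i.d.\ labels, independent of $\omega$,
equal to $A$ with probability $p$ and to $B$ otherwise. In the \emph{micro-emulsion} with
block size $L$, bonds with midpoint in $(jL,(j+1)L]\times\R$ belong to column $j$ and are
labelled as in the medium $(\Omega(j,\cdot),L)$. Bonds on the vertical axis are counted
with column $0$. We let the block size $L=L_n$ satisfy
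\begin{equation}\label{speed}
L_n\to\infty,\qquad L_n/n\to0,
\end{equation}
and write $f_n^{\omega,\Omega}=\frac1n\log Z(\cW_n)$ for the free energy per monomer in
this medium.

\subsection{The slope-based variational formula}\label{ss:thm}

Let $\cX$ be the disjoint union of $\{A\}\times\R_+$, $\{B\}\times\R_+$ and the point
$(\cI,0)$. A point $(k,l)$ stands for motion at slope $l$ in solvent $k$, or along an
interface if $k=\cI$. We write a probability measure on $\cX$ as
$\bar\rho=(\bar\rho_A,\bar\rho_B,\bar\rho_\cI)$. Let $\bar\cB$ consist of all
$v=(v_A,v_B,v_\cI)$ such that $v_\cI\geq1$ and, for $k\in\{A,B\}$, the map
$l\mapsto v_{k,l}$ is continuous on $\R_+$ with $v_{k,l}\geq1+l$. Set
\begin{align*}
\bar N(\bar\rho,v)&=\int v_{A,l}\,\tilde\kappa(v_{A,l},l)\,\bar\rho_A(dl)
+\int v_{B,l}\big[\tilde\kappa(v_{B,l},l)+\tfrac{\beta-\alpha}2\big]\bar\rho_B(dl)
+v_\cI\,\phi_\cI(v_\cI)\,\bar\rho_\cI,\\
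\bar D(\bar\rho,v)&=\int v_{A,l}\,\bar\rho_A(dl)+\int v_{B,l}\,\bar\rho_B(dl)
+v_\cI\,\bar\rho_\cI,
\end{align*}
and read $\bar N/\bar D$ as $-\infty$ if $\bar D=\infty$. The path entropy $\tilde\kappa$,
the single-interface free energy $\phi_\cI$ and the set $\bar\cR_p$ of attainable
$\bar\rho$ are defined in Section~\ref{s:ingr}.

\begin{theorem}[slope-based variational formula]\label{main}
Let $\alpha\geq|\beta|$ and $p\in(0,1)$, and assume \eqref{speed}. Then
$f_n^{\omega,\Omega}$ converges, almost surely and in $L^1$, to
\begin{equation}\label{formula}
f=f(\alpha,\beta;p)=\sup_{\bar\rho\in\bar\cR_p}\ \sup_{v\in\bar\cB}\
\frac{\bar N(\bar\rho,v)}{\bar D(\bar\rho,v)}.
\end{equation}
\end{theorem}

\subsection{Discussion}\label{ss:disc}

{\bf Earlier work.}
The model goes back to den Hollander and Whittington~\cite{dHW}, who forced the path
through the corners of the blocks. Den Hollander and P\'etr\'elis lifted this restriction
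in \cite{dHP12,dHP16}. Theorem~\ref{main} is Theorem~1.1 of \cite{dHP16}. There it is
derived for non-decreasing $L_n\to\infty$ with $L_n\log n/n\to0$, under the unproved
assumption that $u\mapsto u\phi_\cI(u)$ is strictly concave. We know of no other proof.
The formula is used in \cite{dHP16} to study the phase diagram, which we do not revisit.

\head{Comparison of the proofs.}
The argument in \cite{dHP16} fills Sections~3--6 and most of the appendices of that paper.
It bounds both the vertical displacement and the number of steps in each column, proves
uniform convergence of column free energies, obtains a column-based formula, removes the
two bounds, and then passes from columns to slopes. Three observations let us avoid this
chain.
\begin{enumerate}
\item A price $c>0$ per step replaces the ratio $\bar N/\bar D$ by the additive quantity
$\bar N-c\bar D$. The number of steps can then be optimized on each piece of path
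separately, and long stays in a column are automatically unprofitable. We never need
unique or continuous maximizers, so strict concavity plays no role.
\item A positive time constant is already visible in a fixed finite number of columns.
There the vertical displacement can be truncated by bounded convergence. This replaces
the seven-step path surgery of \cite[Section~5.5]{dHP16}.
\item The resulting strategy uses finitely many kinds of column crossing, so pointwise
limits suffice for the lower bound. The upper bound uses a superadditive inequality that
holds at every finite size. No uniform convergence theorem is needed.
\end{enumerate}

\head{Origin of the ideas.}
Cutting paths at interfaces, and controlling subexponentially many coarse-grained paths
by concentration, are taken from \cite{dHP16}. That paper also concatenates groups of
columns to prove convergence, and uses a parameter $c$ to describe the maximizers.
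Linearizing a ratio is standard in fractional programming (Dinkelbach~\cite{D67}).
Bolthausen, den Hollander and Opoku~\cite{BdHO} characterize the free energy near a single
interface by a change of sign. Lemma~\ref{l:basic}(a) is a fractional moment bound, a tool
applied to copolymers by Toninelli~\cite{T08}. The cyclic shift in Section~\ref{ss:S} is
that of Dvoretzky and Motzkin~\cite{DM}. The restart in Section~\ref{ss:time} follows the
treatment of the edge of the contact process by Durrett~\cite{D80} and Liggett~\cite{L85}.

\section{Key ingredients}\label{s:ingr}

Section~\ref{ss:entropy} defines $\tilde\kappa$ and $\phi_\cI$.
Sections~\ref{ss:types}--\ref{ss:freq} define $\bar\cR_p$, following
\cite[Section~3]{dHP16}.

\subsection{Path entropy and free energy at a linear interface}\label{ss:entropy}

We use three \emph{reference media}. In media $A$ and $B$ all bonds have that label. In
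medium $\cI$ a bond has label $B$ exactly when its midpoint has negative height. Call
$z=(t,h,l)$ \emph{feasible} if some $t$-step path joins $(0,0)$ to $(h,l)$, and let
$F_k(z)$ be the value of $F$ on the set of all such paths in medium $k$. Put
\[
\cK=\{(t,h,l)\in\R^3\colon h>0,\ t>h+|l|\}.
\]
An integer point of $\cK$ is feasible if and only if $t-h-l$ is even.
\emph{Whenever $k=\cI$, the coordinate $l$ is restricted to be $0$.} Homogeneous will mean
positively homogeneous of degree one. The next proposition is proved in
Section~\ref{s:micro}.

\begin{proposition}\label{p:S}
For $k\in\{A,B,\cI\}$ there is a concave homogeneous function $S_k\colon\cK\to\R$, even
in $l$, such that:
\begin{itemize}
\item[(a)] $F_k(z_L)/L\to S_k(z)$ as $L\to\infty$ whenever $z_L$ is feasible and
$z_L/L\to z\in\cK$.
\item[(b)] $F_k(t,h,l)\leq S_k(t+3,h+2,l)+3\alpha$ for all feasible $(t,h,l)$.
\item[(c)] $S_B=S_A+\frac{\beta-\alpha}2t$, and $S_A\leq S_\cI$ when $l=0$. For every
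$\gep>0$ there is a $C_\gep$ such that $S_A$ and $S_\cI$ lie between $0$ and
$\gep t+C_\gep h$.
\end{itemize}
\end{proposition}

We set
\begin{equation}\label{kappa}
u\tilde\kappa(u,l)=S_A(u,1,l)\quad(u>1+|l|),\qquad u\phi_\cI(u)=S_\cI(u,1,0)\quad(u>1).
\end{equation}
At $u=1+|l|$, respectively $u=1$, we take the limit from the right, which exists by
concavity and (c). By (a), these are the functions of \cite{dHP16}, where the limits are
taken at rational points and extended by continuity. Both take values in
$[0,\alpha+\log3]$.

\subsection{Column types}\label{ss:types}

A \emph{type} is a tuple $\Theta=(\chi,d,b_0,b_1,x)$, where $\chi$ is a column, $d\in\Z$,
$b_0,b_1\in[0,1]$ and $x\in\{1,2\}$. It describes a crossing of $\chi$ from height $y=b_0$
to height $y'=d+b_1$. It comes with vertical distances $l_{A,\Theta},l_{B,\Theta}$ and a
set of permitted labels. We always put $l_{\cI,\Theta}=0$. There are three cases.
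\begin{itemize}
\item[(T1)] The intervals $[0,1]$ and $[d,d+1]$ lie in different layers. Then $x=1$ is
required, all three labels are permitted, and $l_{k,\Theta}$ is the length of the part of
the interval between $y$ and $y'$ that is covered by $k$-layers.
\item[(T2)] They lie in the same $k$-layer and $x=1$. Then only $k$ is permitted,
$l_{k,\Theta}=|y'-y|$, and the other distance is $0$.
\item[(T3)] They lie in the same $k$-layer and $x=2$, which signals a detour to an
interface. Then $k$ and $\cI$ are permitted, $l_{k,\Theta}$ is the minimum of
$|y-a|+|a-y'|$ over the endpoints $a$ of this layer (with $\min\emptyset=\infty$), and the
other distance is $0$.
\end{itemize}
Let $\cE(\Theta)$ be the set of probability vectors $(h_A,h_B,h_\cI)$ that are carried by
the permitted labels and have $h_k>0$ whenever $l_{k,\Theta}>0$. For $M\in\N$, let
$\overline\cV_M$ be the set of types with $|d|\leq M$. It is compact and metrizable in the
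product topology.

\subsection{Frequencies of types and of slopes}\label{ss:freq}

Take integers $\Pi_j$ with $\Pi_0=0$, rationals $b_j\in(0,1]$ and $x_j\in\{1,2\}$ such that
\begin{equation}\label{Theta}
\Theta_j=\big(\Omega(j,\Pi_j+\cdot),\,\Pi_{j+1}-\Pi_j,\,b_j,\,b_{j+1},\,x_j\big)
\in\overline\cV_M,\qquad j\in\N_0.
\end{equation}
Let $\cR^\Omega_{M,N}$ be the set of all measures $\frac1N\sum_{j<N}\delta_{\Theta_j}$
obtained in this way. Let $\cR^\Omega_M$ be the set of weak limits of sequences
$\rho_i\in\cR^\Omega_{M,N_i}$ with $N_i\to\infty$. This closed set is unaffected by
altering finitely many columns of $\Omega$. Kolmogorov's zero-one law, applied to the
events that it meets a given member of a countable base, shows that it is a.s.\ equal to
a deterministic set $\cR_{p,M}$.

Let $\rho\in\cR_{p,M}$ be such that the distances $l_{k,\Theta}$ are $\rho$-a.s.\ finite,
and let $h\colon\Theta\mapsto h_\Theta\in\cE(\Theta)$ be Borel. Define a probability
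measure on $\cX$ by
\begin{equation}\label{G}
G_{\rho,h}=\int\rho(d\Theta)\sum_{k\colon h_{k,\Theta}>0}
h_{k,\Theta}\,\delta_{(k,\,l_{k,\Theta}/h_{k,\Theta})}.
\end{equation}
With $\cG_{p,M}$ the set of all these measures, put
\begin{equation}\label{Rbar}
\bar\cR_p=\bigcup_{M\in\N}\mathrm{closure}(\cG_{p,M}).
\end{equation}
The closure refers to weak convergence together with convergence of the mean slope
$\int l\,d\bar\rho$.

\begin{remark}\label{r:conv}
Three definitions in \cite{dHP16} call for a comment.
\begin{itemize}
\item[(i)] The rule that an interface belongs to the $A$-block is applied to vertically
adjacent blocks. This is explicit in \cite{dHP12}, and it is what the decomposition into
columns in \cite{dHP16} uses.
\item[(ii)] In (T3) we follow the definition given in words in
\cite[Section~3.4.2]{dHP16}, which agrees with the minimal crossing time $t_\Theta$ used
there. The accompanying display repeats the formula for $x=1$.
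\item[(iii)] No topology is named for the closure in \cite[Section~3.5.3]{dHP16}, and the
proof in \cite[Section~6.3]{dHP16} treats every element as some $G_{\rho,h}$. Our proof
gives Theorem~\ref{main} both with and without the closure in \eqref{Rbar}. For the plain
weak closure the formula would be false (Appendix~\ref{s:app}).
\end{itemize}
\end{remark}

\section{Proof of Proposition \ref{p:S}}\label{s:micro}

Section~\ref{ss:conc} gives two estimates that hold in every medium. Section~\ref{ss:S}
constructs $S_k$.

\subsection{Concentration of measure}\label{ss:conc}

Let $X$ be a function of $t$ independent variables that changes by at most $D$ when one
of them is changed. The bounded differences inequality, in its exponential form, says that
$\E e^{\theta(X-\E X)}\leq e^{\theta^2D^2t/8}$ for all $\theta\in\R$ (see
\cite[Theorem~6.2 and its proof]{BLM}). For $X=\log Z(\Gamma)$ we may take $D=2\alpha$,
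which gives
\begin{equation}\label{conc}
\log\E_\omega\big[Z(\Gamma)^\theta\big]\leq\theta F(\Gamma)+\tfrac12\theta^2\alpha^2t,
\qquad\theta\in\R.
\end{equation}

\begin{lemma}\label{l:basic}
Let $\Gamma$ be a non-empty set of $t$-step paths with a common starting point, in any
medium.
\begin{itemize}
\item[(a)] If $\Gamma=\Gamma_1\cup\dots\cup\Gamma_m$ and $\theta\in(0,1]$, then
$F(\Gamma)\leq\max_sF(\Gamma_s)+\theta^{-1}\log m+\frac12\theta\alpha^2t$.
\item[(b)] If every path in $\Gamma$ has $h$ right steps, then
$-\alpha t\leq F(\Gamma)\leq\gep t+C_\gep(h+1)$ for all $\gep>0$, where $C_\gep$ depends
only on $\gep$ and $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $Z(\Gamma)^\theta\leq\sum_sZ(\Gamma_s)^\theta$. By Jensen's inequality,
$\theta F(\Gamma)\leq\log\sum_s\E_\omega[Z(\Gamma_s)^\theta]$. Now apply \eqref{conc}.

(b) The lower bound holds because $\xi_i\geq-\alpha$. A path is determined by the times of
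its right steps and the directions of its at most $h+1$ vertical stretches. Since
$\binom th\theta^{2h}\leq(1+\theta^2)^t$, we get
\[
\log|\Gamma|\leq\log\Big[2^{h+1}\binom th\Big]\leq\theta^2t+(h+1)\log(2/\theta^2).
\]
A single path has $F\leq0$, because $\E_\omega\xi_i\leq0$. Apply (a) to the partition of
$\Gamma$ into single paths, with $\theta$ so small that $\theta(1+\alpha^2/2)\leq\gep$.
\end{proof}

\subsection{Construction of the limits}\label{ss:S}

Since $F_B=F_A+\frac{\beta-\alpha}2t$, we define $S_B$ by the identity in (c), and the
claims for $B$ follow from those proved below for $A$. Let $k\in\{A,\cI\}$ and
$\mathbf e=(1,1,0)$. For $z\in\cK$ put
\begin{equation}\label{Sdef}
S_k(z)=\sup\Big\{\sum_i\lambda_iF_k(z_i)\colon\
z-\sum_i\lambda_i(z_i+\mathbf e)\in\cK\Big\}.
\end{equation}
The supremum runs over finite, possibly empty, families of reals $\lambda_i>0$ and
feasible $z_i$. The empty family and Lemma~\ref{l:basic}(b) give
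$0\leq S_k\leq\gep t+C_\gep h$. By construction $S_k$ is homogeneous, superadditive and
even in $l$. Hence it is concave, and therefore continuous on $\cK$. As $(2,1,0)\in\cK$,
a family with one member gives
\begin{equation}\label{FS}
F_k(t,h,l)\leq S_k(t+3,h+2,l).
\end{equation}
This proves (b); the term $3\alpha$ is needed only for $B$.

In (a), the upper bound follows from \eqref{FS} and continuity. For the lower bound, fix a
family as in \eqref{Sdef}. For large $L$ the remainder
$r_L=z_L-\sum_i\lfloor\lambda_iL\rfloor(z_i+\mathbf e)$ lies in $\cK$ and has the right
parity, so it is feasible. Also $F_k(r_L)\geq0$, since the path that goes up, then right,
then down meets no $B$-bond. For each $i$ concatenate $\lfloor\lambda_iL\rfloor$ paths
with data $z_i$, each followed by a right step, and finish with a path with data $r_L$.
The result is self-avoiding, and stationarity of $\omega$ gives
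$F_k(z_L)\geq\sum_i\lfloor\lambda_iL\rfloor F_k(z_i)$. This proves (a).

Finally, a path from $(0,0)$ to $(h,0)$ is coded by the signed lengths of its $h+1$
vertical stretches, which sum to zero. Some cyclic shift of this sequence has non-negative
partial sums, and so codes a path that meets no $B$-bond of medium $\cI$. Hence
$F_\cI(t,h,0)\geq F_A(t,h,0)-\log(h+1)$, and (a) yields $S_\cI\geq S_A$. \qed

\section{A last-passage problem on the block scale}\label{s:lpp}

Section~\ref{ss:weight} assigns a weight to each crossing of a column.
Section~\ref{ss:key} states three propositions and deduces Theorem~\ref{main} from them.
The first of them is proved in Section~\ref{ss:time}.

From now on $c>0$ is a fixed price per step. Constants $C,C_\gep$ may change from line to
line, and depend only on $\alpha,\beta,c$ and the indicated $\gep$.

\subsection{The weight of a column crossing}\label{ss:weight}

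Put $c_A=c_\cI=c$ and $c_B=c+\frac{\alpha-\beta}2$. Define
\begin{equation}\label{gamma}
\gamma_k(h,l)=\sup_{t>h+|l|}\,[S_k(t,h,l)-ct]\quad(h>0),\qquad\gamma_k(0,l)=-c_k|l|.
\end{equation}
By Proposition~\ref{p:S}(c), for $0<\gep<c$,
\begin{equation}\label{gbound}
-c_k(h+|l|)\leq\gamma_k(h,l)\leq C_\gep h-(c_k-\gep)|l|.
\end{equation}
On $\{h>0\}$ the function $\gamma_k$ is finite and concave, hence continuous. By
\eqref{gbound} it is also continuous at $h=0$. Being concave and homogeneous, it is
superadditive. Being concave and even in $l$, it is non-increasing in $|l|$. Thus, by
Proposition~\ref{p:S}(c) again,
\begin{equation}\label{order}
\gamma_B(h,l)\leq\gamma_A(h,l)\leq\gamma_\cI(h,0)=h\gamma_\cI(1,0).
\end{equation}

A \emph{route} from $y$ to $y'$ in a column $\chi$ is a polygonal line from $(0,y)$ to
$(1,y')$. It has finitely many segments, with increments $(h_i,l_i)$ of \emph{width}
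$h_i\geq0$ and with labels $k_i$. A segment with label $k\in\{A,B\}$ must have all its
heights in one $k$-layer. A segment with label $\cI$ must run horizontally along an
interface. The \emph{value} of the route is $\sum_i\gamma_{k_i}(h_i,l_i)$. Let
$W(\chi;y,y')$ be the supremum of the values of all routes from $y$ to $y'$.

For a type $\Theta=(\chi,d,b_0,b_1,x)$ write
\[
W(\Theta)=W(\chi;b_0,d+b_1),\qquad
w(\Theta)=\sup_{h\in\cE(\Theta)}\sum_k\gamma_k(h_k,l_{k,\Theta}),
\]
with $w(\Theta)=-\infty$ if some $l_{k,\Theta}$ is infinite.

\begin{lemma}\label{l:W}
\begin{itemize}
\item[(a)] $-c_B(1+|y'-y|)\leq W(\chi;y,y')\leq C-\frac c2|y'-y|$.
\item[(b)] $W(\chi;y,y')$ is $c_B$-Lipschitz in $y$ and in $y'$, and depends on $\chi$ only
through the labels within distance $C(1+|y'-y|)$ of $y$. In particular,
$\Theta\mapsto W(\Theta)$ is continuous on $\overline\cV_M$.
\item[(c)] $W(\chi;b_0,d+b_1)$ is the maximum of $w(\chi,d,b_0,b_1,x)$ over the allowed
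values of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a,b) By \eqref{gbound}, a route with total vertical length $V=\sum_i|l_i|$ has value
between $-c_B(1+V)$ and $C-\frac c2V$. There is a monotone route, for which $V=|y'-y|$.
This gives (a), and shows that only routes with $V\leq C(1+|y'-y|)$ matter. The Lipschitz
property follows by adding vertical segments at either end.

(c) Fix $\Theta$ with finite distances and $h\in\cE(\Theta)$. We build a route with value
$\sum_k\gamma_k(h_k,l_{k,\Theta})$. In case (T2) take a single segment. In case (T1) go
monotonically from $y$ to $y'$, and in case (T3) go via a minimizing endpoint $a$. In both
cases the motion touches an interface. Split it at the interfaces, and share the width
$h_k$ among the parts in $k$-layers in proportion to their vertical lengths. For each $k$
with $l_{k,\Theta}=0$, insert at an interface a horizontal segment with label $k$ and width
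$h_k$. By homogeneity the value is as required. Hence $w(\Theta)\leq W(\Theta)$.

Conversely, take any route. Let $h_k$ and $V_k$ be the total width and total vertical
length of its segments with label $k$. By evenness and superadditivity its value is at
most $\sum_k\gamma_k(h_k,V_k)$. Heights in the interior of a $k$-layer can only be passed
by segments with label $k$. Also, by continuity, the constraints $h_k>0$ may be ignored in
the definition of $w$.

If the route uses only labels permitted for $x=1$, then $V_k\geq l_{k,\Theta}$ for all
$k$, and its value is at most $w(\Theta)$ with $x=1$. Otherwise $[0,1]$ and $[d,d+1]$ lie
in one $k$-layer and the route uses a label other than $k$. It must then visit an endpoint
$a$ of this layer, so $V_k\geq|y-a|+|a-y'|$. By \eqref{order}, the width spent in the other
solvent can be transferred to $\cI$ without loss. So the value is at most $w(\Theta)$ with
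$x=2$.
\end{proof}

\subsection{Key propositions}\label{ss:key}

Abbreviate $W_j(y,y')=W(\Omega(j,\cdot);y,y')$, and define the last-passage time
\begin{equation}\label{T}
T_N=\sup\Big\{\sum_{j<N}W_j(y_j,y_{j+1})\colon\
y_0=1,\ y_1,\dots,y_{N-1}\in\R,\ y_N\in\Z\Big\}.
\end{equation}
By Lemma~\ref{l:W}(a,b), $T_N$ is measurable, $|T_N|\leq CN$, and
\begin{equation}\label{free}
\sum_{j<N}W_j(y_j,y_{j+1})\leq T_N+2c_B
\qquad\text{for all }y_0\in[0,1],\ y_1,\dots,y_N\in\R.
\end{equation}

\begin{proposition}[time constant]\label{p:time}
\begin{itemize}
\item[(a)] $T_N/N$ converges a.s.\ and in $L^1$ to a constant $\Lambda(c)$, and
$\Lambda(c)>0$ for small $c$.
\item[(b)] If $\Lambda(c)>0$, then there are $M\in\N$ and $\eta>0$ such that for a.e.\
$\Omega$ there is a sequence $(y_j)_{j\in\N_0}$ with
\begin{equation}\label{good}
y_0=1,\qquad y_j\in\tfrac1M\Z,\qquad|y_{j+1}-y_j|\leq M,\qquad
\lim_{N\to\infty}\frac1N\sum_{j<N}W_j(y_j,y_{j+1})=\eta.
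\end{equation}
\end{itemize}
\end{proposition}

\begin{proposition}[copolymer]\label{p:poly}
Assume \eqref{speed}. If $\Lambda(c)\leq0$, then $\limsup_nF(\cW_n)/n\leq c$ for a.e.\
$\Omega$. If $\Lambda(c)>0$, then $\liminf_nF(\cW_n)/n\geq c$ for a.e.\ $\Omega$.
\end{proposition}

\begin{proposition}[variational formula]\label{p:var}
Let $f$ be the supremum in \eqref{formula}. If $\Lambda(c)\leq0$, then $f\leq c$.
If $\Lambda(c)>0$, then $f\geq c$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main} subject to Propositions
\ref{p:time}--\ref{p:var}.}
Propositions~\ref{p:time}(a) and~\ref{p:var} show that $f>0$, that $\Lambda(c)>0$ for
$0<c<f$, and that $\Lambda(c)\leq0$ for $c>f$. In particular,
\[
f=\sup\{c>0\colon\Lambda(c)>0\}.
\]
Applying Proposition~\ref{p:poly} to all rational $c>0$, we get $F(\cW_n)/n\to f$ for
a.e.\ $\Omega$. By \eqref{conc} and Markov's inequality,
$\P_\omega(|\log Z(\cW_n)-F(\cW_n)|>\gep n)$ decays exponentially in $n$, uniformly in
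$\Omega$. The Borel--Cantelli lemma gives $f_n^{\omega,\Omega}\to f$ a.s. Convergence in
$L^1$ follows because $|f_n^{\omega,\Omega}|\leq\alpha+\log3$. \qed

\subsection{Proof of Proposition \ref{p:time}}\label{ss:time}

(a) We use the following special case of Liggett's theorem~\cite{L85}. Suppose that
$(T_{m,n})_{0\leq m<n}$ are random variables with $T_{0,n}\geq T_{0,m}+T_{m,n}$ and
$|T_{0,n}|\leq Cn$. Suppose also that the law of $(T_{m,m+i})_{i\geq1}$ does not depend on
$m$, and that $(T_{iK,(i+1)K})_{i\geq0}$ is i.i.d.\ for each $K$. Then $T_{0,n}/n$
converges a.s.\ and in $L^1$ to a constant.

Put $Y_0=1$. For $m\geq1$, let $Y_m$ be the least integer such that imposing $y_m=Y_m$ does
not lower the supremum defining $T_m$. It exists by Lemma~\ref{l:W}(a), and depends only
on the columns $j<m$. Hence the shifted field $\Omega(m+\cdot,Y_m-1+\cdot)$ has the law of
$\Omega$ and is independent of these columns. Let $T_{m,n}$ be $T_{n-m}$ evaluated in the
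shifted field. It depends only on the columns $j<n$, so both distributional hypotheses
hold. Concatenation at height $Y_m$ gives $T_{0,n}\geq T_{0,m}+T_{m,n}$. Since
$T_{0,N}=T_N$, the limit $\Lambda(c)$ exists.

Horizontal routes at height $1$ give $\Lambda(c)\geq p\gamma_A(1,0)-(1-p)c_B$. As
$c\downarrow0$, $\gamma_A(1,0)$ increases to $\sup_tS_A(t,1,0)$. This supremum is infinite
by \eqref{FS}, because there are at least $m+1$ paths of $2m+2$ steps from $(0,0)$ to
$(2,0)$. So $\Lambda(c)>0$ for small $c$.

\medskip\noindent
(b) Choose $K$ with $\E T_K>0$. Define $T_K^M$ as in \eqref{T}, with the extra constraints
$y_j\in\frac1M\Z$ and $|y_{j+1}-y_j|\leq M$. By Lemma~\ref{l:W}(a,b), $|T_K^M|\leq CK$ and
$T_K^M\to T_K$ as $M\to\infty$. By bounded convergence, $\eta=\E T_K^M/K>0$ for some $M$.

Follow the lexicographically first maximizer of $T_K^M$ through the first $K$ columns. It
ends at an integer height. From there do the same in the next $K$ columns, and so on. The
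gains in successive groups are i.i.d.\ copies of $T_K^M$, and the individual terms are
bounded. The strong law of large numbers gives \eqref{good}. \qed

\section{Proof of Proposition \ref{p:poly}: the copolymer}\label{s:poly}

The upper bound is proved in Section~\ref{ss:up} and the lower bound in
Section~\ref{ss:low}. In the micro-emulsion we write $L=L_n$.

\subsection{Upper bound}\label{ss:up}

Suppose that $\Lambda(c)\leq0$, and fix $\Omega$ with $T_N/N\to\Lambda(c)$.

\head{Step 1: skeletons.}
A path in $\cW_n$ uses $N\leq n/L+1$ columns. Cut it wherever it changes column. Within a
column, list its visits to the interfaces of that column, and group them into maximal runs
of successive visits to the same interface. Cut at the first and last visit of each run,
and discard empty pieces. A piece spanning a run gets label $\cI$. It sees the reference
medium $\cI$, up to translation and reflection. Any other piece stays in one layer, and all
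its bonds carry the label of that layer. It gets that label.

A column with $m$ runs contains at most $2m+1$ pieces and at least $(m-1)L$ steps. So there
are at most $r=5\lceil n/L\rceil+3=o(n)$ pieces in total. The \emph{skeleton} of the path
records, for each successive piece, its label and its numbers of right, up and down steps.
There are at most $3^r\binom{n+3r}{3r}=e^{o(n)}$ skeletons. Let $\Gamma_s$ be the set of
paths with skeleton $s$. Since $\theta$ in Lemma~\ref{l:basic}(a) is arbitrary,
\begin{equation}\label{maxs}
F(\cW_n)\leq\max_sF(\Gamma_s)+o(n).
\end{equation}

\head{Step 2: the value of a skeleton.}
Let the $i$-th piece of $s$ have label $k_i$, length $t_i$ and increment $(h_i,l_i)$.
Letting each piece range over all paths with these data in its reference medium, we get
$F(\Gamma_s)\leq\sum_iF_{k_i}(t_i,h_i,l_i)$. For feasible $(t,h,l)$ and $\gep>0$,
\[
F_k(t,h,l)-ct\leq\gamma_k(h+2,l)+3(c+\alpha)\leq\gamma_k(h,l)+\gep(h+|l|)+C_\gep.
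\]
The first inequality is Proposition~\ref{p:S}(b). The second holds because $\gamma_k$ is
homogeneous and uniformly continuous on compact sets. Therefore
\begin{equation}\label{skel}
F(\Gamma_s)\leq cn+\sum_i\gamma_{k_i}(h_i,l_i)+\gep n+C_\gep r.
\end{equation}

Take any path in $\Gamma_s$, replace its pieces by straight segments, and rescale by $1/L$.
This gives a route in each of its $N$ columns, once we complete the last one by a
horizontal segment, whose value is at least $-c_B$. By \eqref{free}, the sum in
\eqref{skel} is at most $L(T_N+3c_B)$. Since $\Lambda(c)\leq0$ and $n/L\to\infty$, we have
$\max_{N\leq n/L+1}T_N\leq o(n/L)$. Together with \eqref{maxs} this gives
$F(\cW_n)\leq(c+\gep)n+o(n)$. Let $\gep\downarrow0$. \qed

\subsection{Lower bound}\label{ss:low}

{\bf Step 1: point-to-point free energies.}
Let $P,Q\in\Z^2$, with $Q$ strictly to the right of $P$. Let $\Gamma_t(P,Q)$ be the set of
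$t$-step paths from $P$ to $Q$ that begin with a right step. In any medium, put
\[
U(P,Q)=\max_t\,[F(\Gamma_t(P,Q))-ct],
\]
where $t$ ranges over the values with $\Gamma_t(P,Q)\neq\emptyset$. Such paths can be
concatenated freely, and one of them has length $|Q-P|$, the $\ell^1$-distance. Hence
\begin{equation}\label{U}
U(P,R)\geq U(P,Q)+U(Q,R),\qquad U(P,Q)\geq-(c+\alpha)|Q-P|.
\end{equation}
Lemma~\ref{l:basic}(b) gives $F(\Gamma_t(P,Q))-ct\leq C|Q-P|-\frac c2t$. So the maximum is
attained at some $t\leq C_0|Q-P|$, with $C_0$ independent of the medium. Consequently $U$
is \emph{local}: it takes the same value in two media that agree within distance
$C_0|Q-P|$ of $P$.

\head{Step 2: one column.}
Fix a column $\chi$. For $P,Q\in\R^2$, with $Q$ strictly to the right of $P$, put
\[
\sigma(P,Q)=\liminf_{L\to\infty}\tfrac1L\,U(\lfloor LP\rfloor,\lfloor LQ\rfloor),
\]
where $U$ is computed in the medium $(\chi,L)$. Then $\sigma$ also satisfies \eqref{U}.
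We claim that
\begin{equation}\label{sigmaW}
\sigma\big((0,y),(1,y')\big)\geq W(\chi;y,y'),\qquad y,y'\in\R.
\end{equation}
Any route can be perturbed, keeping its heights, so that all widths are positive. This
changes its value arbitrarily little. By superadditivity it therefore suffices to prove
\begin{equation}\label{seg}
\sigma(P,Q)\geq\gamma_k(Q-P)
\end{equation}
for a segment $PQ$ of a route, with label $k$ and positive width.

Suppose first that $k=\cI$, or that the segment touches no interface. By superadditivity
and homogeneity we may cut it into equal parts, and so assume it to be as short as we
like. By locality we may then compute $U$ in the reference medium $k$. Write $Q-P=(h,l)$
and fix $t>h+|l|$. Take one right step, followed by $tL+O(1)$ further steps, with the
parity chosen to make this feasible. Proposition~\ref{p:S}(a) gives
$\sigma(P,Q)\geq S_k(t,h,l)-ct$. Taking the supremum over $t$ proves \eqref{seg}.

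In the remaining case, choose $P',Q'$ with heights in the interior of the same layer, and
with $P,P',Q',Q$ strictly ordered from left to right. By \eqref{U} and the first case,
\[
\sigma(P,Q)\geq\gamma_k(Q'-P')-(c+\alpha)\big(|P'-P|+|Q-Q'|\big).
\]
Letting $P'\to P$ and $Q'\to Q$ proves \eqref{seg}, and hence \eqref{sigmaW}.

\head{Step 3: many columns.}
Suppose that $\Lambda(c)>0$. Take $\Omega$ and $(y_j)$ as in \eqref{good}, and put
$P_j=(jL,\lfloor Ly_j\rfloor)$. Paths in $\Gamma_t(P_j,P_{j+1})$ use only bonds of column
$j$. By locality and Lemma~\ref{l:W}(b), both the function $L\mapsto U(P_j,P_{j+1})$ and
the number $W_j(y_j,y_{j+1})$ are determined by the following data: $y_j$ modulo $1$, the
increment $y_{j+1}-y_j$, and the labels $\Omega(j,\lfloor y_j\rfloor+i)$ with $|i|\leq CM$.
These data take finitely many values. So \eqref{sigmaW} shows that, for all large $L$,
\[
U(P_j,P_{j+1})\geq L\big[W_j(y_j,y_{j+1})-\eta/2\big]\qquad\text{for all }j.
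\]

Let $t_j\leq CML$ attain the maximum in $U(P_j,P_{j+1})$. Let $N$ be the largest integer
with $L-1+\sum_{j<N}t_j\leq n$. Then $N\to\infty$ by \eqref{speed}. Keep only those paths
in $\cW_n$ that climb straight to $P_0=(0,L)$, follow an element of
$\Gamma_{t_j}(P_j,P_{j+1})$ for each $j<N$, and then move to the right. The first and last
parts have at most $CML$ steps together. Hence
\[
F(\cW_n)-cn\geq L\sum_{j<N}\big[W_j(y_j,y_{j+1})-\eta/2\big]-CML.
\]
By \eqref{good} the sum is positive for large $n$. Since $L=o(n)$, we conclude that
$\liminf_nF(\cW_n)/n\geq c$. \qed

\section{Proof of Proposition \ref{p:var}: the variational formula}\label{s:var}

Fix an $\Omega$ for which the conclusions of Proposition~\ref{p:time} hold and
$\cR^\Omega_M=\cR_{p,M}$ for all $M$. We first optimize over $v$, and then prove the two
bounds.

\subsection{Step 1: optimization over $v$}

Define $g(k,l)=\gamma_k(1,l)$ on $\cX$. This function is continuous, and
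$-C(1+l)\leq g\leq C$. By \eqref{kappa} and \eqref{gamma}, $g(k,l)$ is the supremum over
$v_{k,l}\geq1+l$ of the integrand of $\bar N-c\bar D$ at $(k,l)$. Therefore
\begin{equation}\label{lin}
\bar N(\bar\rho,v)-c\bar D(\bar\rho,v)\leq\int g\,d\bar\rho
\qquad\text{whenever }\bar D(\bar\rho,v)<\infty.
\end{equation}
If $\bar\rho$ has finite support, then the right-hand side is the supremum of the
left-hand side over $v\in\bar\cB$. Indeed, we may choose $v$ freely on the support and
extend $v_{k,l}-1-l$ to a non-negative continuous function. Finally, \eqref{G} and
homogeneity give
\begin{equation}\label{gG}
\int g\,dG_{\rho,h}=\int\sum_k\gamma_k(h_{k,\Theta},l_{k,\Theta})\,\rho(d\Theta).
\end{equation}

\subsection{Step 2: upper bound}

Suppose that $\Lambda(c)\leq0$. For $\Theta_j$ as in \eqref{Theta} we have
$W(\Theta_j)=W_j(\Pi_j+b_j,\Pi_{j+1}+b_{j+1})$. So \eqref{free} gives
$\int W\,d\rho\leq(T_N+2c_B)/N$ for $\rho\in\cR^\Omega_{M,N}$. Since $W$ is continuous on
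the compact space $\overline\cV_M$, it follows that $\int W\,d\rho\leq0$ for all
$\rho\in\cR_{p,M}$. By \eqref{gG} and Lemma~\ref{l:W}(c), $\int g\,d\bar\rho\leq0$ for all
$\bar\rho\in\cG_{p,M}$.

As $g$ is continuous with at most linear growth, this inequality extends to every
$\bar\rho\in\bar\cR_p$ with finite mean slope. All other $\bar\rho$ have $\bar D=\infty$.
Now \eqref{lin} gives $f\leq c$.

\subsection{Step 3: lower bound}

Suppose that $\Lambda(c)>0$, and take $(y_j)$ as in \eqref{good}. Write $y_j=\Pi_j+b_j$
with $\Pi_j\in\Z$ and $b_j\in(0,1]$. Then $\Pi_0=0$ and $|\Pi_{j+1}-\Pi_j|\leq M$. By
Lemma~\ref{l:W}(a,c) we can choose $x_j$ so that the types \eqref{Theta} satisfy
$w(\Theta_j)=W(\Theta_j)\geq-c_B(1+M)$. By \eqref{gbound}, their vertical distances are
then bounded. So for some $R<\infty$ all $\Theta_j$ lie in
\[
\cV^*=\big\{\Theta\in\overline\cV_M\colon\ b_0,b_1\in\tfrac1M\Z,\ \
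l_{A,\Theta}+l_{B,\Theta}\leq R,\ \ w(\Theta)=W(\Theta)\big\}.
\]
Here $(d,b_0,b_1,x)$ takes finitely many values. Given this value, finitely many labels of
$\chi$ decide whether $\Theta\in\cV^*$ and, if so, determine the $l_{k,\Theta}$ and
$\cE(\Theta)$. Thus $\cV^*$ is a finite disjoint union of closed cells, on each of which
these data are constant.

By compactness, $\frac1N\sum_{j<N}\delta_{\Theta_j}$ has a limit point $\rho\in\cR_{p,M}$.
It is carried by $\cV^*$, so $\int w\,d\rho=\int W\,d\rho=\eta$. On each cell let
$h_\Theta$ be a fixed element of $\cE(\Theta)$ that attains $w(\Theta)$ up to $\eta/2$.
Outside $\cV^*$ let $h_\Theta$ be uniform on the permitted labels. Then $h$ is Borel, and
$\bar\rho=G_{\rho,h}\in\cG_{p,M}$ has finite support. By \eqref{gG},
$\int g\,d\bar\rho\geq\eta/2$. By Step~1 some $v\in\bar\cB$ satisfies
$\bar N(\bar\rho,v)>c\bar D(\bar\rho,v)$. Hence $f\geq c$. \qed

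\appendix
\section{The topology in the definition of $\bar\cR_p$}\label{s:app}

A weak limit forgets vertical distance that is covered at ever steeper slopes. The
following example shows that this matters, as claimed in Remark~\ref{r:conv}(iii).

\begin{proposition}
Let $(\alpha,\beta)=(3,-3)$ and let $p$ be small. If the weak closure is used in
\eqref{Rbar}, then the supremum in \eqref{formula} is strictly larger than the free energy.
\end{proposition}

\begin{proof}
By the law of large numbers, the law $\rho$ of $(\Omega(0,\cdot),0,1,1,2)$ lies in
$\cR_{p,1}$. Take $h_{\cI,\Theta}=1-\delta$ on all types with $x=2$. As
$\delta\downarrow0$, $G_{\rho,h}$ tends weakly to the unit mass at $(\cI,0)$. So for every
$p$ the supremum is at least
$\sup_u\phi_\cI(u)\geq\sup_u\tilde\kappa(u,0)=:\kappa^*>0$.

Now take $c=\kappa^*/2$, and put $W^*(\chi,d)=\max_{b_0,b_1\in[0,1]}W(\chi;b_0,d+b_1)$.
Summing over all block-scale increments and using independence of the columns, we get
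\[
\E e^{T_N}\leq\Sigma(p)^N,\qquad
\Sigma(p)=\sum_{d\in\Z}\E\,e^{W^*(\Omega(0,\cdot),d)}.
\]
By Lemma~\ref{l:W}(a,b) and dominated convergence, $\Sigma(p)$ tends as $p\downarrow0$ to
the same sum for the column $\chi\equiv B$. In that column
$W(\chi;y,y')=\gamma_B(1,y'-y)\leq(\log3-3)(1+|y'-y|)$, because $S_A\leq t\log3$. Since
$3e^{-3}<\frac16$, the limit is at most $\sum_d6^{-\max(1,|d|)}<1$. By Jensen's inequality,
$\Lambda(c)\leq\log\Sigma(p)<0$ for small $p$. By Proposition~\ref{p:poly}, the free energy
is then at most $\kappa^*/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdHO} E.~Bolthausen, F.~den Hollander and A.A.~Opoku, A copolymer near a selective
interface: variational characterization of the free energy, Ann.\ Probab.\ 43 (2015)
875--933.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities},
Oxford University Press, 2013.

\bibitem{D67} W.~Dinkelbach, On nonlinear fractional programming, Management Sci.\ 13
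(1967) 492--498.

\bibitem{D80} R.~Durrett, On the growth of one dimensional contact processes,
Ann.\ Probab.\ 8 (1980) 890--907.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin, A problem of arrangements, Duke Math.\ J.\ 14
(1947) 305--313.

\bibitem{G07} G.~Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{dH09} F.~den Hollander, \emph{Random Polymers}, Lecture Notes in Mathematics 1974,
Springer, 2009.

\bibitem{dHP12} F.~den Hollander and N.~P\'etr\'elis, Free energy of a copolymer in a
micro-emulsion, arXiv:1204.1234.

\bibitem{dHP16} F.~den Hollander and N.~P\'etr\'elis, Phase diagram for a copolymer in a
micro-emulsion, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.\ 13 (2016) 941--1037. Section
numbers refer to arXiv:1309.1635.

\bibitem{dHW} F.~den Hollander and S.G.~Whittington, Localization transition for a
copolymer in an emulsion, arXiv:math/0512374.

\bibitem{L85} T.M.~Liggett, An improved subadditive ergodic theorem, Ann.\ Probab.\ 13
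(1985) 1279--1285.

\bibitem{T08} F.L.~Toninelli, Disordered pinning models and copolymers: beyond annealed
bounds, Ann.\ Appl.\ Probab.\ 18 (2008) 1569--1587.

\end{thebibliography}

\end{document}
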